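\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cau}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Analyticity of solutions to the Muskat equation by characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shi's theorem that a sufficiently smooth Muskat interface between fluids of equal viscosity and different densities is analytic wherever its tangent is not vertical. The analytic continuation is obtained by solving an ordinary differential equation in $\C^3$ whose coefficients are Cauchy integrals over the interface. No energy estimate is used, and $C^{2,\theta}$ regularity in space is enough.
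\end{abstract}

\section{Introduction}

The Muskat problem \cite{Muskat} describes two immiscible, incompressible fluids which fill a porous medium and move according to Darcy's law. We consider a planar flow under gravity, in which the fluids have a common viscosity and constant densities $\rho_1\neq\rho_2$. Let the interface be $f(\alpha,t)=(f_1(\alpha,t),f_2(\alpha,t))$, where $f(\alpha,t)-(\alpha,0)$ is $2\pi$-periodic in $\alpha$. In suitable units it evolves by
\begin{equation}\label{muskat}
\partial_t f(\alpha,t)=\nu\int_{-\pi}^{\pi}\frac{\sin(f_1(\alpha)-f_1(\alpha-\beta))\,(\partial_\alpha f(\alpha)-\partial_\alpha f(\alpha-\beta))}{\cosh(f_2(\alpha)-f_2(\alpha-\beta))-\cos(f_1(\alpha)-f_1(\alpha-\beta))}\,d\beta,
\qquad \nu=\frac{\rho_2-\rho_1}{2}\neq0
\end{equation}
(see \cite{CCFGL}).

If the interface is a graph, \eqref{muskat} is parabolic either forward or backward in time, according to which fluid lies below. If the interface has turned over, both behaviors occur on the same curve. They are separated by the turnover points, at which $\partial_\alpha f_1=0$. Shi \cite{Shi1} proved that away from these points every sufficiently smooth solution is analytic. We reprove this result in the following form.

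\begin{theorem}\label{main}
Let $0<\theta<1$, and let $f\in C^1(\R\times(-t_0,t_0))$ be a solution of \eqref{muskat} which satisfies the arc-chord condition \eqref{arc} and
\[
f-(\alpha,0)\in C\big((-t_0,t_0),C^{2,\theta}(\T)\times C^{2,\theta}(\T)\big).
\]
If $-t_0<t<t_0$ and $\partial_\alpha f_1(\alpha_0,t)\neq0$, then $f(\cdot,t)$ is real analytic in a neighborhood of $\alpha_0$.
\end{theorem}

Theorem 1.1 of \cite{Shi1} has the same conclusion for periodic interfaces of class $C^1([-t_0,t_0],H^6\times H^6)$. Since $H^6(\T)\subset C^5(\T)$, it is contained in Theorem \ref{main}. As in \cite{Shi1}, the conclusion concerns the given parametrization and not only the curve.

\subsection{Background}

The arc-chord condition excludes self-intersections and degenerate parametrizations. It requires that at each time, for some $c>0$,
\begin{equation}\label{arc}
\cosh(f_2(\alpha)-f_2(\beta))-\cos(f_1(\alpha)-f_1(\beta))\geq c\,(\alpha-\beta)^2\qquad\text{when }|\alpha-\beta|\leq\pi.
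\end{equation}
The local direction of parabolicity is given by the sign of the Rayleigh--Taylor coefficient
\[
\sigma=\nu\,\frac{\partial_\alpha f_1}{|\partial_\alpha f|^2}.
\]

For graphs, C\'ordoba--Gancedo \cite{CG} proved well-posedness in Sobolev spaces when $\sigma>0$ and ill-posedness when $\sigma<0$. Instant analyticity in the stable regime was obtained by Castro--C\'ordoba--Fefferman--Gancedo--L\'opez-Fern\'andez \cite{CCFGL} for $H^4$ data, by Matioc \cite{Matioc} for $H^s$ data with $s>\frac32$, and by Gancedo--Garc\'ia-Ju\'arez--Patel--Strain \cite{GGPS} for data of medium size. Solutions which turn over were constructed in \cite{CCFGL}, and they can later lose smoothness \cite{CCFG}. For vortex sheets, analyticity of sufficiently regular solutions is due to Lebeau \cite{Lebeau} and Wu \cite{Wu}.

To our knowledge, \cite{Shi1} contains the only earlier proof of analyticity in the turnover regime. There a localized nonlocal equation is solved on each member of a family of complex contours, by a Galerkin scheme, an $H^5$ energy estimate and G\r{a}rding's inequality. Further energy estimates give uniqueness, continuity and differentiability with respect to the contour, and the Cauchy--Riemann equations. The sequel \cite{Shi2} studies the turnover points themselves, which we do not treat.

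From \cite{Shi1} we keep the plan of building a $C^1$ continuation, in the direction of time selected by $\sigma$, and then checking that it is holomorphic. Our other ideas also have a history. Proving analyticity through complex characteristics is Lewy's method \cite{Lewy29,Lewy76}; see also Hanges--Tr\`eves \cite{HT}. Lewy also proved analyticity of a free boundary by combining an ordinary differential equation with reflection \cite{Lewy52}. That a nonlocal equation can become a first order equation in the complex plane is familiar from Hele-Shaw flow \cite{Tanveer} and from one-dimensional models \cite{CC}, and complex-variable formulations of the two-phase problem have been used to find exact solutions \cite{Howison,ASN}. The contribution here is to put \eqref{muskat} in a form to which Lewy's method can be adapted, although the coefficients are holomorphic only on one side of the interface and are not assumed analytic in time.

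\subsection{The outline of the proof of Theorem \ref{main}}

We regard $z=(f_1+if_2,f_1-if_2)$ as a curve in $\C^2$. The kernel in \eqref{muskat} is the sum of two Cauchy kernels, one for each component of $z$. Since the solution is given, we may treat the corresponding Cauchy integrals as known functions.

In Section \ref{sec:loc} we show that these integrals are $C^1$ up to the interface. In Section \ref{sec:eq} we use them to write \eqref{muskat} as
\[
\partial_t z=a(z,t)\,\partial_\alpha z-b(z,t).
\]
Here $a(p,t)$ is a scalar, $a$ and $b$ are holomorphic in $p=(p_1,p_2)$ when each $p_j$ lies above the curve $z_j$, and $\Im a=\pm2\pi\sigma$ on the interface.

In Section \ref{sec:char} we solve the characteristic system $\dot\zeta=-a(p,t)$, $\dot p=-b(p,t)$, starting from $(\alpha,z(\alpha,s))$ at time $s$. For the appropriate direction of time, the solutions enter the region where $a$ and $b$ are holomorphic.

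In Section \ref{sec:ana} we stop all these solutions at one time. As $\alpha$ and $s$ vary, $\zeta$ fills a half disc, and $p$ is a holomorphic function of $\zeta$. Schwarz reflection ends the proof.

\section{Notation}

After translating $\alpha$ and $t$, we may suppose that the point in Theorem \ref{main} is $(\alpha_0,t)=(0,0)$. A prime denotes the derivative in the curve parameter, and $\T=\R/2\pi\mathbb Z$. The index $j$ takes the values $1,2$. We use the following symbols.

\medskip
$z=(z_1,z_2)$: \ $z_1=f_1+if_2$ and $z_2=f_1-if_2$. Thus $z_j(\alpha+2\pi,t)=z_j(\alpha,t)+2\pi$.

\smallskip
$k$: \ the periodic Cauchy kernel $k(w)=\frac12\cot\frac w2$.

\smallskip
$\delta$, $Q$: \ a small positive number, and the cube $Q=(-\delta,\delta)^3$ with coordinates $(\alpha,\eta,t)$.

\smallskip
$X^m$: \ the space $C([-\delta,\delta],C^{m,\theta}(\T))$ of complex valued functions, for $m=0,1$.

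\smallskip
$dh[v]$: \ the real differential of $h(p,t)$ with respect to $p\in\C$, applied to $v\in\C$.

\medskip
For real $x_1,x_2$ we have
\begin{equation}\label{trig}
\cosh x_2-\cos x_1=2\Big|\sin\frac{x_1\pm ix_2}{2}\Big|^2,\qquad
\frac{\sin x_1}{\cosh x_2-\cos x_1}=k(x_1+ix_2)+k(x_1-ix_2).
\end{equation}

\section{The localization}\label{sec:loc}

By \eqref{arc}, $z_j'(\cdot,0)$ has no zeros. Hence $z_j'$ and $1/z_j'$ belong to $X^1$ if $\delta$ is small.

Since $f_1'(0,0)\neq0$, there is a $C^1$ function $\gamma$ such that $f_2(\alpha,t)=\gamma(f_1(\alpha,t),t)$ near $(0,0)$. We measure the height of a point $p\in\C$ above the curves $z_1$ and $z_2$ by
\[
h_1(p,t)=\Im p-\gamma(\Re p,t),\qquad h_2(p,t)=\Im p+\gamma(\Re p,t).
\]
For small $\delta$, the map $(\alpha,\eta,t)\mapsto(z_j(\alpha,t)+i\eta,t)$ is a $C^1$ diffeomorphism of $Q$ onto a neighborhood $U_j$ of $(z_j(0,0),0)$, and
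\begin{equation}\label{height}
h_j(z_j(\alpha,t)+i\eta,t)=\eta .
\end{equation}
Decreasing $\delta$ once more, we also have
\begin{equation}\label{kbound}
|k(z_j(\alpha,t)+i\eta-z_j(\beta,t))|\leq\frac{C}{|\alpha-\beta|}\qquad\text{for }(\alpha,\eta,t)\in Q,\quad 0<|\alpha-\beta|\leq\pi .
\end{equation}
Indeed, call the argument $w$, fix a small $r>0$, and take $\delta\leq r$. If $|\alpha-\beta|\leq r$, then $|w|\leq1$ and $|\Re w|=|f_1(\alpha,t)-f_1(\beta,t)|\geq c|\alpha-\beta|$, so $|k(w)|\leq C/|\alpha-\beta|$. If $r\leq|\alpha-\beta|\leq\pi$, then by \eqref{arc} and \eqref{trig} $w$ keeps a positive distance from $2\pi\mathbb Z$ when $\eta=t=0$. By continuity the same is true on $Q$ for small $\delta$.

For $\varphi\in X^0$ define the Cauchy integral
\[
\Cau_j\varphi(p,t)=\int_\T k(p-z_j(\beta,t))\,\varphi(\beta,t)\,d\beta .
\]
On $U_j\cap\{h_j\neq0\}$ the integrand has no pole, by \eqref{kbound}, so $\Cau_j\varphi$ is holomorphic in $p$ there. The next lemma is the classical Plemelj theorem \cite{Musk} with $t$ as a parameter. Its proof is recalled in the Appendix.

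\begin{lemma}\label{plemelj}
Let $\varphi\in X^0$. For each sign, $\Cau_j\varphi$ extends from $U_j\cap\{\pm h_j>0\}$ to a continuous function $\Cau_j^\pm\varphi$ of $(p,t)$ on $U_j\cap\{\pm h_j\geq0\}$. There is a sign $\epsilon_j\in\{1,-1\}$, determined by the curve at $t=0$, such that
\begin{equation}\label{jump}
(\Cau_j^+\varphi-\Cau_j^-\varphi)(z_j(\alpha,t),t)=2\pi i\,\epsilon_j\,\frac{\varphi(\alpha,t)}{z_j'(\alpha,t)} .
\end{equation}
\end{lemma}

We want to solve differential equations on an open set, so we extend $\Cau_j^+\varphi$ across the curve. The extension need not be holomorphic below the curve.

\begin{lemma}\label{extension}
Let $\varphi\in X^1$. Near $(z_j(0,0),0)$ there is a function $E_j\varphi(p,t)$ which equals $\Cau_j^+\varphi$ where $h_j\geq0$, and which is continuous in $(p,t)$ together with its real differential in $p$. This differential is complex linear where $h_j\geq0$.
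\end{lemma}

\begin{proof}
Off the curve, an integration by parts gives
\[
\partial_p\,\Cau_j\varphi=\Cau_j\big((\varphi/z_j')'\big),
\]
and $(\varphi/z_j')'\in X^0$. Put $F(\alpha,\eta,t)=\Cau_j\varphi(z_j(\alpha,t)+i\eta,t)$ for $\eta>0$. By Lemma \ref{plemelj}, the functions $F$, $\partial_\alpha F$ and $\partial_\eta F$ extend continuously to $\eta\geq0$. For $-\delta/2<\eta<0$ we use the standard reflection \cite{Hestenes}
\[
F(\alpha,\eta,t)=3F(\alpha,-\eta,t)-2F(\alpha,-2\eta,t).
\]
The one-sided limits of $F$, $\partial_\alpha F$ and $\partial_\eta F$ at $\eta=0$ agree. Let $E_j\varphi$ be $F$ written in the variables $(p,t)$. It is holomorphic in $p$ where $h_j>0$, so by continuity its differential is complex linear where $h_j\geq0$.
\end{proof}

\section{The equation on the complex plane}\label{sec:eq}

For $p=(p_1,p_2)\in\C^2$ and $(p,t)$ near $(z(0,0),0)$, define
\[
a(p,t)=\nu\sum_{j=1}^2(E_j1)(p_j,t)\in\C,\qquad
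b(p,t)=\nu\sum_{j=1}^2(E_jz')(p_j,t)\in\C^2,
\]
where $E_j$ acts on each component of $z'$. By Lemma \ref{extension}, $a$, $b$ and their differentials in $p$ are continuous, and these differentials are complex linear on
\[
W=\{(p,t):\ h_1(p_1,t)\geq0,\ h_2(p_2,t)\geq0\}.
\]
Write $\lambda(\alpha,t)=a(z(\alpha,t),t)$.

\begin{lemma}\label{equation}
For $(\alpha,t)$ near $(0,0)$ we have
\begin{equation}\label{local}
\partial_tz=\lambda z'-b(z,t)
\end{equation}
and
\begin{equation}\label{imag}
\Im\lambda=2\pi\epsilon_1\nu\,\frac{f_1'}{|f'|^2}\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$. By \eqref{trig} and periodicity, equation \eqref{muskat} says
\[
\partial_tz(\alpha)=\nu\sum_{j=1}^2\int_\T k(z_j(\alpha)-z_j(\beta))\,(z'(\alpha)-z'(\beta))\,d\beta .
\]
By \eqref{kbound} and dominated convergence, the $j$th integral is the limit as $\eta\downarrow0$ of
\[
z'(\alpha)\,(\Cau_j1)(z_j(\alpha)+i\eta)-(\Cau_jz')(z_j(\alpha)+i\eta).
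\]
This proves \eqref{local}.

Since $z_2=\overline{z_1}$, the number $(\Cau_21)(z_2(\alpha)+i\eta)$ is the complex conjugate of $(\Cau_11)(z_1(\alpha)-i\eta)$. Therefore \eqref{jump} gives
\[
\Im\lambda=\nu\,\Im(\Cau_1^+1-\Cau_1^-1)(z_1(\alpha))=2\pi\epsilon_1\nu\,\Re\frac1{z_1'},
\]
which is \eqref{imag}.
\end{proof}

Replacing $f(\alpha,t)$ by $f(\alpha,-t)$ changes the sign of $\nu$, and leaves $f(\cdot,0)$ and $\epsilon_1$ unchanged. We may therefore assume from now on that
\begin{equation}\label{sign}
\epsilon_1\nu<0 .
\end{equation}

\section{The existence of the characteristics}\label{sec:char}

We use the basic theorem on differentiable dependence for ordinary differential equations \cite[Chapter V, Theorem 3.1]{Hartman}. Suppose that $V(y,t)$ and $D_yV(y,t)$ are continuous on an open subset of $\R^n\times\R$. Then the solution of $\dot y=V(y,t)$, $y(s)=y_0$ is unique and is a $C^1$ function of $(t,y_0,s)$ on an open set. Its partial derivatives with respect to $y_0$ and $s$ solve the linearized equation $\dot v=D_yV(y(t),t)v$.

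Let $Y(t;\alpha,s)=(\zeta,p)\in\C\times\C^2$ be the solution of
\begin{equation}\label{ode}
\dot\zeta=-a(p,t),\qquad \dot p=-b(p,t),\qquad Y(s;\alpha,s)=(\alpha,z(\alpha,s)).
\end{equation}
By the theorem just quoted, $Y$ exists and is $C^1$ for $|t|,|\alpha|,|s|<\delta_1$, with some $\delta_1>0$.

\begin{lemma}\label{inward}
If $\delta_1$ is small enough, then $(p(t;\alpha,s),t)\in W$ for $|\alpha|<\delta_1$ and $-\delta_1<s\leq t\leq0$.
\end{lemma}

\begin{proof}
Write $b=(b_1,b_2)$. Along a solution of \eqref{ode} we have $\frac{d}{dt}h_j(p_j,t)=g_j(p,t)$, where
\[
g_j(p,t)=\partial_th_j-dh_j[b_j(p,t)]
\]
is a continuous function. We compute it at $p=z(\alpha,t)$. Differentiating \eqref{height} at $\eta=0$ gives
\[
dh_j[z_j']=0,\qquad \partial_th_j+dh_j[\partial_tz_j]=0 .
\]
Since the slope of $\gamma$ is $f_2'/f_1'$, the definition of $h_j$ gives, for both values of $j$,
\[
dh_j[iz_j']=f_1'+\frac{(f_2')^2}{f_1'}=\frac{|f'|^2}{f_1'} .
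\]
By \eqref{local}, $-b_j=\partial_tz_j-\lambda z_j'$. Using \eqref{imag} and \eqref{sign}, we conclude that
\[
g_j(z,t)=-dh_j[\lambda z_j']=-(\Im\lambda)\frac{|f'|^2}{f_1'}=-2\pi\epsilon_1\nu>0 .
\]
Thus $g_1$ and $g_2$ are positive in a neighborhood of $(z(0,0),0)$. For small $\delta_1$ all our solutions stay in that neighborhood. Then $h_j(p_j,t)$ increases with $t$, and it vanishes at $t=s$.
\end{proof}

\section{The analyticity}\label{sec:ana}

The following identity takes the place of the Cauchy--Riemann equations.

\begin{lemma}\label{beltrami}
For $|\alpha|<\delta_1$ and $-\delta_1<s\leq t\leq0$,
\[
\partial_sY(t;\alpha,s)=\lambda(\alpha,s)\,\partial_\alpha Y(t;\alpha,s).
\]
\end{lemma}

\begin{proof}
Fix $\alpha$ and $s$. Differentiate the initial condition in \eqref{ode} with respect to $\alpha$ and to $s$, and use \eqref{local}. At $t=s$ this gives
\[
\partial_\alpha Y=(1,z'),\qquad
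\partial_sY=(0,\partial_tz)-\dot Y=(\lambda,\partial_tz+b)=\lambda\,(1,z').
\]
So the identity holds at $t=s$. As functions of $t$, both $\partial_\alpha Y$ and $\partial_sY$ solve the linearization of \eqref{ode}. By Lemma \ref{inward}, this linear equation is \emph{complex} linear for $s\leq t\leq0$. Hence $\partial_sY-\lambda(\alpha,s)\partial_\alpha Y$ also solves it on that interval. This solution vanishes at $t=s$, and so it vanishes on $[s,0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $Y(0;\alpha,s)=(\Phi(\alpha,s),P(\alpha,s))$. The maps $\Phi$ and $P$ are $C^1$ near the origin, and
\[
\Phi(\alpha,0)=\alpha,\qquad P(\alpha,0)=z(\alpha,0).
\]
At the origin $\partial_\alpha\Phi=1$, and $\partial_s\Phi=\lambda(0,0)$ is not real, by Lemma \ref{beltrami} and \eqref{imag}. So there is an open square $S$ centered at the origin on which $\Phi$ is a $C^1$ diffeomorphism onto a neighborhood of $0\in\C$, and on which $\partial_s\Im\Phi\neq0$. Because $\Im\Phi(\alpha,0)=0$, the sets $S\cap\{s<0\}$ and $S\cap\{s>0\}$ are mapped to opposite sides of the real axis. Take a disc $D\subset\Phi(S)$ centered at $0$, and let $D'$ be its open half on the side corresponding to $s<0$.

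On $S\cap\{s<0\}$, Lemma \ref{beltrami} says that
\[
d\Phi=\partial_\alpha\Phi\,(d\alpha+\lambda\,ds),\qquad dP=\partial_\alpha P\,(d\alpha+\lambda\,ds),
\]
and therefore $dP=(\partial_\alpha P/\partial_\alpha\Phi)\,d\Phi$. This means that $G=(G_1,G_2)=P\circ\Phi^{-1}$ is holomorphic on $D'$. Moreover $G$ is continuous on $D$, and $G(\alpha)=z(\alpha,0)$ for real $\alpha\in D$.

Consequently the functions
\[
\frac{G_1+G_2}{2}\qquad\text{and}\qquad\frac{G_1-G_2}{2i}
\]
are holomorphic on $D'$ and continuous up to its diameter, where they take the real values $f_1(\alpha,0)$ and $f_2(\alpha,0)$. By the Schwarz reflection principle, their restrictions to $D'$ extend holomorphically to $D$. Hence $f(\cdot,0)$ is real analytic near $0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{plemelj}]
Let $\psi=\varphi/z_j'\in X^0$. For $p=z_j(\alpha,t)+i\eta$ with $(\alpha,\eta,t)\in Q$ and $\eta\neq0$, we write, omitting $t$,
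\begin{equation}\label{split}
\Cau_j\varphi(p)=\int_{-\pi}^{\pi}k(p-z_j(\alpha-\beta))\,\big(\psi(\alpha-\beta)-\psi(\alpha)\big)\,z_j'(\alpha-\beta)\,d\beta+\psi(\alpha)\,(\Cau_jz_j')(p).
\end{equation}
For each $\beta\neq0$ the integrand is continuous in $(\alpha,\eta,t)\in Q$, and by \eqref{kbound} it is bounded by $C|\beta|^{\theta-1}$. So the integral is continuous on all of $Q$, including $\eta=0$.

For the last term, substitute $\omega=e^{iz_j(\beta,t)}$. This is a closed curve which winds once around $0$, and
\[
(\Cau_jz_j')(p)=\oint\Big(\frac1{2\omega}-\frac1{\omega-e^{ip}}\Big)d\omega=\pi i-2\pi iN,
\]
where $N$ is its winding number around $e^{ip}$. Being continuous and integer valued, $N$ is constant on each of the sets $Q\cap\{\eta>0\}$ and $Q\cap\{\eta<0\}$. Now take $\alpha=t=0$ and let $\eta$ pass through $0$. The point $e^{ip}$ crosses the curve transversally, because $f_1'(0,0)\neq0$, and it does so at a simple point, by \eqref{arc}. Hence the two values of $N$ differ by $\pm1$. Both assertions of the lemma now follow from \eqref{split}.
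\end{proof}

\end{document}
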